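\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[T1]{fontenc}

\newcommand{\R}{\ensuremath{\mathcal{R}}}
\newcommand{\Se}{\ensuremath{\mathcal{S}}}
\newcommand{\opt}{\ensuremath{\operatorname{OPT}}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HIRE}{\text{HIRE}}
\newcommand{\NOT}{\text{NOT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof for the Secretary Recommendation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the secretary recommendation problem, a sender inspects candidates in random order and
advises a receiver, who has her own preferences and makes the hire. Hahn, Hoefer and
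Smorodinsky showed that their Growing Pareto mechanism is persuasive and earns a
$1/(3\sqrt3)-o(1)$ fraction of what a sender who knows all values in advance can earn. We give
a short, self-contained proof. Their geometric estimate and its iteration over subsets are
replaced by one explicit lottery and the probability that a random set contains three given
candidates.

A variation of the argument raises the guarantee to $1/4-o(1)$, which is tight for this
mechanism. It also covers ordinal sender utility, which previously needed a separate case
analysis.
\end{abstract}

\section{Introduction}

The secretary problem asks how to pick one of $n$ candidates who appear in random order, when
each must be taken or dismissed on the spot. Hahn, Hoefer and Smorodinsky~\cite{HHS} divide
this job between two agents. A \emph{sender} sees the candidates, and a \emph{receiver} decides
whom to hire. The two may value the candidates differently, so the sender's advice counts only
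if the receiver is willing to follow it.

The central question of~\cite{HHS} is how much the sender loses by not knowing the values in
advance. Their main theorem for this \emph{secretary scenario} says that she keeps a fraction
of at least $1/(3\sqrt3)-o(1)$ of her utility. The mechanism is easy to describe. After a
sampling phase, it draws in each round from the sender's best lottery over the candidates seen
so far, among those lotteries that give the receiver at least the average value of these
candidates.

The difficulty is to show that this optimization problem still has a good value on a random
subset of the candidates. Removing candidates changes both the available lotteries and the
average that must be met. In this paper we handle both changes at once by writing down a good
feasible lottery for the subset.

\subsection{Related Literature}

The secretary problem goes back to the 1960s; see Dynkin~\cite{Dynkin} and Ferguson's
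history~\cite{Ferguson}. A sender who commits to her signaling rule is the subject of Bayesian
persuasion~\cite{KG}, whose algorithmic side was studied by Dughmi and Xu~\cite{DX}. Later work
on online selection with two agents treats independent values with known distributions, both
for persuasion~\cite{HHSprophet} and for delegation~\cite{BHHS}.

The closest work is~\cite{HHS} itself, and we know of no other proof of its theorem. Our
comparisons and statement numbers refer to the arXiv text of July 2019; we have not compared
with the journal text. There, Lemma~2.5 bounds the loss from deleting one candidate. It
identifies the two support points of the optimum on the Pareto frontier, replaces the frontier
by a piecewise linear lower bound, and treats candidates above and below the average
separately. Corollary~2.6 then iterates this bound. For an ordinal sender, Lemma~2.8 proves a
finer deletion bound through three cases, one of which splits again. The model, the mechanism,
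our Proposition~\ref{prop:bench} and our Lemmas~\ref{lem:signal} and~\ref{lem:persuasive} all
come from~\cite{HHS}. We include short proofs of these three statements so that no result has
to be imported.

Two techniques are due to Kesselheim, Radke, T\"onnis and V\"ocking. One is to condition on the
set of arrived candidates and reveal their order backwards~\cite{KRTV13}, which is also used
in~\cite{HHS}. The other is to restrict an optimal solution of a packing program to a random
sample and scale it down until it is feasible~\cite[Lemma~1]{KRTV14}. They control the scaling
factor with Chernoff bounds. What we add is a way to view the receiver's constraint as a
packing constraint, together with scaling factors whose analysis needs only linearity of
expectation.

\subsection{Model}

There are $n\ge3$ candidates. Candidate $i\in[n]$ is worth $\rho_i\ge0$ to the receiver $\R$ and
$\xi_i\ge0$ to the sender $\Se$. Ties are allowed, and hiring nobody is worth $0$ to both. The
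arrival order $\theta_1,\dots,\theta_n$ is uniformly random, and we write
$A_t=\{\theta_1,\dots,\theta_t\}$.

Before the first round, $\Se$ commits to a possibly randomized mechanism. In round $t$ she sees
$\theta_t$ with both of its values and signals $\HIRE$ or $\NOT$. Then $\R$ either hires
$\theta_t$, which ends the process, or dismisses $\theta_t$ for good. The receiver knows the
mechanism and all value pairs, but during the process she observes only the signals. This is
the setting \emph{without disclosure}. A mechanism is \emph{persuasive} if obeying the signals
maximizes the expected value of $\R$.

In the \emph{basic scenario}, $\Se$ also knows all value pairs from the start. The largest
expected utility she can then obtain from a persuasive mechanism is the benchmark $\opt$. In
the \emph{secretary scenario} she initially knows only $n$, and her mechanism must be
persuasive on every instance. A \emph{cardinal} sender maximizes the expected value of the
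hired candidate. An \emph{ordinal} sender maximizes the probability that her unique favorite
$c_{\Se}$ is hired. The receiver is cardinal throughout.

\subsection{Results and Techniques}

\paragraph{The Original Guarantee}
Theorem~\ref{thm:main} is the main theorem of~\cite{HHS} (Theorem~2.4 there, together with
persuasiveness), with the same mechanism, sample size and constant. The idea is to measure each
candidate by its \emph{regret}, the amount by which it falls short of the receiver's best
candidate $r$. The receiver's constraint then becomes a budget on expected regret, and
probability placed on $r$ is free. A subset that contains $r$ and carries a fraction $q$ of the
total regret can afford the optimal lottery scaled by $q$. Three candidates therefore have to
be present: the one to be recommended, one that supplies the budget, and $r$. This gives the
key estimate, Lemma~\ref{lem:three}, in one step. It uses no geometry, no structure of the
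optimal lottery and no induction over subsets.

\paragraph{A Tight Guarantee}
A better scaling factor gains a further factor of $n/t$ on subsets of size $t$. The resulting
ratio is $1/4-o(1)$ for both kinds of sender, and no sample size does asymptotically better
(Theorem~\ref{thm:quarter}). For a cardinal sender this improves on~\cite{HHS}. For an ordinal
sender it reproves their Theorem~2.7. The proof of Theorem~\ref{thm:main} does not depend on
this refinement.

\subsection{Overview}

Table~\ref{tab} lists the guarantees. Section~\ref{sec:bench} bounds the benchmark by a linear
program. Section~\ref{sec:secretary} proves the main theorem, and Section~\ref{sec:tight} gives
the refinement. We do not treat the variants in~\cite{HHS} with disclosure or with an ordinal
receiver.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l||c|c}
 & Ordinal $\Se$ & Cardinal $\Se$\\ \hline\hline
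Hahn, Hoefer and Smorodinsky~\cite{HHS} & $1/4$ & $1/(3\sqrt3)\approx0.192$\\ \hline
Theorem~\ref{thm:main} & $1/(3\sqrt3)$ & $1/(3\sqrt3)$\\ \hline
Theorem~\ref{thm:quarter} & $\mathbf{1/4}$ & $\mathbf{1/4}$
\end{tabular}
\caption{Ratios proved for the Growing Pareto mechanism, up to $o(1)$ terms. Bold entries come
with a matching upper bound for this mechanism.}
\label{tab}
\end{table}

\section{Cardinal Utility for $\R$}

\subsection{Benchmark: Basic Scenario without Disclosure}
\label{sec:bench}

For a nonempty set $A\subseteq[n]$, let $\mu(A)=\frac1{|A|}\sum_{i\in A}\rho_i$, and let
$\mu=\mu([n])$. A lottery (probability vector) $y$ on $A$ is \emph{feasible for $A$} if
$\sum_{i\in A}y_i\rho_i\ge\mu(A)$. The uniform lottery is one example. Define
\[
  V(A)=\max\Big\{\sum_{i\in A}y_i\xi_i \;:\; y\text{ is feasible for }A\Big\}.
\]
The \emph{Pareto procedure} of~\cite{HHS} takes a highest point of the convex hull of
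$\{(\rho_i,\xi_i):i\in A\}$ among those with first coordinate at least $\mu(A)$, and draws a
candidate from the corresponding lottery. In other words, it draws from a lottery $x^A$ that
attains $V(A)$. Any choice of maximizer will do for us, provided that it depends on the set $A$
and not on the arrival order.

For an ordinal sender, the procedure maximizes the probability of her favorite within $A$. This
is the special case in which $\xi$ is the indicator vector of $c_{\Se}$. Indeed, if
$c_{\Se}\in A$ the two objectives agree, and otherwise every feasible lottery attains $V(A)=0$.
So everything below applies to both kinds of sender.

\begin{proposition}\label{prop:bench}
$\opt\le V([n])$.
\end{proposition}

\begin{proof}
Fix a persuasive mechanism, and let $z_i$ be the probability that an obedient receiver hires
$i$. She could secure $\mu$ by hiring in round $1$, so $\sum_iz_i\rho_i\ge\mu$. Add the missing
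probability $1-\sum_iz_i$ to any candidate. As all values are nonnegative, the result is
feasible for $[n]$ and has sender value at least $\sum_iz_i\xi_i$.
\end{proof}

Equality holds~\cite[Proposition~2.1]{HHS}, but we will not need it.

\subsection{Secretary Scenario without Disclosure}
\label{sec:secretary}

Algorithm~\ref{alg} states the Growing Pareto mechanism. It signals $\HIRE$ exactly once, in a
round that we call $T$. If $\R$ declines, all later signals are $\NOT$.

\begin{algorithm}[h]
\caption{Growing Pareto Mechanism~\cite{HHS}}\label{alg}
\DontPrintSemicolon
\KwIn{$n$ and a sample size $s$ with $1\le s<n$}
Signal $\NOT$ in rounds $1,\dots,s$\;
\For{$t=s+1$ \KwTo $n-1$}{
  Draw a candidate from $x^{A_t}$, using fresh randomness\;
  \leIf{the drawn candidate is $\theta_t$}{signal $\HIRE$ and stop}{signal $\NOT$}}
Signal $\HIRE$ in round $n$\;
\end{algorithm}

We first compute the distribution of the recommendation and deduce persuasiveness. The
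approximation guarantee comes afterwards.

\begin{lemma}\label{lem:signal}
Let $s\le t<n$ and $|A|=t$. Then $\Pr[T>t\mid A_t=A]=s/t$. If $t>s$, then for all $i\in A$,
\[
  \Pr[T=t,\ \theta_t=i\mid A_t=A]=\frac{s}{t(t-1)}\,x^A_i .
\]
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=s$ is clear. Let $t>s$. Given $A_t=A$, we have $\theta_t=i$
with probability $1/t$. The earlier rounds then present $A\setminus\{i\}$ in uniformly random
order, so by induction they produce no $\HIRE$ with probability $s/(t-1)$. Finally, $i$ is drawn
in round $t$ with probability $x_i^A$. Multiplying gives the displayed formula. Summing it over
$i$ yields $\Pr[T>t\mid A_t=A]=\frac{s}{t-1}-\frac{s}{t(t-1)}=\frac st$.
\end{proof}

\begin{lemma}\label{lem:persuasive}
The Growing Pareto mechanism is persuasive.
\end{lemma}

\begin{proof}
The probabilities of $T=t$ and of $T>t$ given $A_t$ do not depend on $A_t$. This is
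Lemma~\ref{lem:signal} for $s<t<n$, and it is trivial for the other $t$. Given $A_t$, the order
of the later candidates is independent of the first $t$ rounds. So each of the two events is
independent of $(A_t,\theta_{t+1},\dots,\theta_n)$. Whenever the conditioning event has positive
probability, it follows that
\begin{equation}\label{eq:mean}
  \Ex[\rho_{\theta_u}\mid T=t]=\mu\quad\text{for }u>t,
  \qquad\text{and}\qquad
  \Ex[\rho_{\theta_t}\mid T>t-1]=\mu .
\end{equation}
Moreover,
\begin{equation}\label{eq:obey}
  \Ex[\rho_{\theta_t}\mid T=t]\ge\mu .
\end{equation}
For $t=n$ this is the second equation in~\eqref{eq:mean}. For $t<n$, given $T=t$, the set $A_t$
is uniform and $\theta_t$ is distributed as the feasible lottery $x^{A_t}$, so the left side is
at least $\Ex[\mu(A_t)]=\mu$. Subtracting the case $T=t$ from the second equation
in~\eqref{eq:mean} now gives $\Ex[\rho_{\theta_t}\mid T>t]\le\mu$.

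Consider the first round $t$ in which $\R$ disobeys. If she hires after a $\NOT$, she knows only
that $T>t$ and expects at most $\mu$. If she declines a $\HIRE$, she learns nothing further and
expects at most $\mu$ by~\eqref{eq:mean}. In both situations, obeying is worth at least $\mu$
by~\eqref{eq:obey}.
\end{proof}

Let $\GP(s)$ be the expected utility of $\Se$ under the mechanism. By Lemma~\ref{lem:signal},
\begin{equation}\label{eq:value}
  \GP(s)=\sum_{t=s+1}^{n-1}\frac{s}{t(t-1)}\,\Ex[V(A_t)]
         \;+\;\Ex\big[\xi_{\theta_n}\one[T=n]\big].
\end{equation}

\begin{theorem}[Hahn, Hoefer and Smorodinsky]\label{thm:main}
In the secretary scenario without disclosure, the Growing Pareto mechanism is persuasive, and
for $s=\lfloor n/\sqrt3\rfloor$ it satisfies
\[
  \GP(s)\ge\Big(\frac1{3\sqrt3}-O(1/n)\Big)\opt .
\]
\end{theorem}

It remains to bound $\Ex[V(A_t)]$ from below. Write $x=x^{[n]}$, and let $r$ be a candidate with
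the largest receiver value. Any three candidates, distinct or not, all lie in $A_t$ with
probability at least
\[
  p_t=\frac{t(t-1)(t-2)}{n(n-1)(n-2)} .
\]

\begin{lemma}\label{lem:three}
For every $t\in[n]$, we have $\Ex[V(A_t)]\ge p_t\,V([n])$.
\end{lemma}

\begin{proof}
Let $d_i=\rho_r-\rho_i\ge0$ be the regret of $i$, and let $D=\sum_id_i$. Write $d_i=q_iD$ for a
probability vector $q$ (arbitrary if $D=0$), and put $q(A)=\sum_{j\in A}q_j$. A lottery on $A$ is
feasible exactly when its expected regret is at most the average regret in $A$, which is
$q(A)D/|A|$. In particular, $x$ has expected regret at most $D/n$.

Suppose $r\in A$. Give each $i\in A$ probability $q(A)\,x_i$, and add the remaining probability to
$r$. Since $d_r=0$, this lottery has expected regret at most $q(A)D/n\le q(A)D/|A|$, so it is
feasible for $A$. Its sender value is at least $q(A)\sum_{i\in A}x_i\xi_i$. Hence, for every
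nonempty $A$,
\[
  V(A)\ \ge\ \sum_{i,j\in[n]}x_i\xi_i\,q_j\,\one[i,j,r\in A].
\]
For $A=A_t$ each indicator has expectation at least $p_t$, and the coefficients $x_i\xi_iq_j$ are
nonnegative and sum to $V([n])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Persuasiveness is Lemma~\ref{lem:persuasive}. By~\eqref{eq:value}, Lemma~\ref{lem:three} and
Proposition~\ref{prop:bench},
\[
  \GP(s)\ \ge\ \frac{s}{n(n-1)(n-2)}\sum_{t=s+1}^{n-1}(t-2)\cdot\opt
  \ =\ \frac{s\,\big((n-2)(n-3)-(s-1)(s-2)\big)}{2n(n-1)(n-2)}\cdot\opt .
\]
For $s=\lfloor cn\rfloor$ the last fraction is $\frac12c(1-c^2)+O(1/n)$. At $c=1/\sqrt3$ we have
$\frac12c(1-c^2)=1/(3\sqrt3)$.
\end{proof}

\subsection{The Tight Ratio of the Mechanism}
\label{sec:tight}

The proof of Lemma~\ref{lem:three} leaves part of the regret budget unused when it compares
$1/n$ with $1/|A|$. It also gives up on all sets that miss $r$. Recovering these losses
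determines the ratio of the mechanism.

\begin{theorem}\label{thm:quarter}
For a cardinal or an ordinal sender and $s=\lfloor n/2\rfloor$, we have
$\GP(s)\ge\big(\frac14-O(1/n)\big)\opt$. Conversely, for every $n\ge3$ there is an instance on
which $\GP(s)\le\big(\frac14+\frac2n\big)\opt$ for all $s$ and for both kinds of sender.
\end{theorem}

We only need a better scaling factor. We let each candidate choose a random partner, and we
scale by the expected fraction of candidates in $A$ whose partner is also in $A$. The partner
rule is modeled on the standard maximal coupling, here of the uniform distribution and $q$.

\begin{lemma}\label{lem:partner}
For every $t\in[n]$, we have
$\displaystyle\Ex[V(A_t)]\ge\frac nt\,p_t\,V([n])=\frac{(t-1)(t-2)}{(n-1)(n-2)}\,V([n])$.
\end{lemma}

\begin{proof}
If all $\rho_i$ are equal, then $V(A)=\max_{i\in A}\xi_i$, so $\Ex[V(A_t)]\ge\frac tnV([n])$, which
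suffices. Otherwise, shift and scale $\rho$ so that $\mu=0$ and $\rho_r=1$. This does not change
which lotteries are feasible. Split $\rho_j=\rho_j^+-\rho_j^-$ into its positive and negative
parts, and let $W=\sum_j\rho_j^+=\sum_j\rho_j^-\ge1$. Candidate $j$ chooses $k$ as its partner
with probability
\[
  \pi_{jk}=(1-\rho_j^+)\,\one[k=r]+\rho_j^+\,\frac{\rho_k^-}{W}.
\]
These numbers are nonnegative, and $\sum_k\pi_{jk}=1$ for each $j$. For a set $A$ of size $t$, put
\[
  \lambda=\frac1t\sum_{j,k\in A}\pi_{jk}\in[0,1]
  \qquad\text{and}\qquad M=\max_{j\in A}\rho_j\le1 .
\]

We claim that $\lambda\le M-\mu(A)$. If $M<0$, then $r\notin A$ and $\rho^+$ vanishes on $A$, so
$\lambda=0$ and the claim holds. If $M\ge0$, then $M-\rho_j^+\ge0$ for all $j\in A$, and $M=1$
whenever $r\in A$. Therefore
\[
  t\lambda=\one[r\in A]\sum_{j\in A}(1-\rho_j^+)+\frac{\sum_{j\in A}\rho_j^+}{W}\sum_{k\in A}\rho_k^-
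  \ \le\ \sum_{j\in A}(M-\rho_j^+)+\sum_{k\in A}\rho_k^-=t\,\big(M-\mu(A)\big).
\]

Now give each $i\in A$ probability $\lambda x_i$, and add the remaining probability to a candidate
in $A$ with receiver value $M$. The receiver value of this lottery falls short of $M$ by
\[
  \lambda\sum_{i\in A}x_i(M-\rho_i)\ \le\ \lambda\sum_{i\in[n]}x_i(1-\rho_i)\ \le\ \lambda\ \le\ M-\mu(A),
\]
where the second step uses that $x$ is feasible for $[n]$. So the lottery is feasible for $A$, and
\[
  V(A)\ \ge\ \frac1t\sum_{i,j,k\in[n]}x_i\xi_i\,\pi_{jk}\,\one[i,j,k\in A].
\]
Take expectations as before, and use $\sum_{j,k}\pi_{jk}=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
By~\eqref{eq:value}, Lemma~\ref{lem:partner} and Proposition~\ref{prop:bench},
\[
  \GP(s)\ \ge\ \frac{s}{(n-1)(n-2)}\sum_{t=s+1}^{n-1}\frac{t-2}{t}\cdot\opt
  \ \ge\ \frac{s(n-1-s)}{(n-1)(n-2)}\cdot\frac{s-1}{s+1}\cdot\opt .
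\]
For $s=\lfloor n/2\rfloor$ the coefficient of $\opt$ is $\frac14+O(1/n)$.

For the converse we take an instance that~\cite[Theorem~2.11]{HHS} uses in the setting with
disclosure. Let $(\rho_1,\xi_1)=(\frac{n-2}{n-1},1)$ and $(\rho_2,\xi_2)=(0,0)$, and let all other
candidates have values $(1,0)$. Cardinal and ordinal sender utility coincide here. Both $\rho_1$
and the average of the other receiver values equal $\mu$. If $\Se$ always recommends
candidate~$1$, then after any sequence of signals the current candidate is worth $\mu$ to $\R$ in
expectation. This mechanism is therefore persuasive, and $\opt=1$.

Let $|A|=t$. If $1\notin A$, then $V(A)=0$. If $1\in A$ and $2\notin A$, feasibility of $y$ reads
$1-\frac{y_1}{n-1}\ge1-\frac1{t(n-1)}$, so $V(A)\le1/t$. In the remaining case $V(A)\le1$. Hence
$\Ex[V(A_t)]\le\frac{t(t-1)}{n(n-1)}+\frac1n$. In~\eqref{eq:value}, the weights $\frac{s}{t(t-1)}$
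sum to at most $1$, and the last term is at most $\Pr[\theta_n=1]=1/n$. Altogether,
\[
  \GP(s)\ \le\ \frac{s(n-1-s)}{n(n-1)}+\frac2n\ \le\ \frac14+\frac2n .\qedhere
\]
\end{proof}

This upper bound concerns only the Growing Pareto mechanism. For arbitrary persuasive
mechanisms, \cite{HHS} observes that the classical barrier of $1/e$ applies. We leave open where
between $1/4$ and $1/e$ the best possible ratio lies.

\end{document}
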